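# The Euler+Prandtl expansion with rough interior vorticity

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We justify the Euler+Prandtl expansion at a flat no-slip wall, with error $O(\epsilon)$ at viscosity $\epsilon^2$, for two-dimensional data that are analytic near the wall and whose interior vorticity is only a finite measure with negative part in weak $L^2$. Separated concentrations of both signs are also allowed, and no constant depends on the energy. The outer flow is the exact local Euler solution with the same wall pressure as the viscous flow. Weak $L^2$ is optimal: the expansion fails in every rearrangement-invariant space not contained in it. In two and three dimensions, and for arbitrary interior data of bounded energy, we also characterize the validity of the expansion by a velocity bound on a single slab.

## 1. Introduction

We study the Navier-Stokes equations
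$$\partial_t\mathbf u-\nu\Delta\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p=0,\qquad \operatorname{div}\mathbf u=0,\qquad \nu=\epsilon^2\in(0,1],\tag{1.1}$$
for $(x,y)\in\mathbb H=\mathbb T^n\times\mathbb R_+$, $n\in\{1,2\}$, with
$$\mathbf u|_{y=0}=0,\qquad \mathbf u|_{t=0}=\mathbf u_0.\tag{1.2}$$
Here $\mathbf u=(u,v)$, with $v$ the normal component, and $\omega=\operatorname{curl}\mathbf u$. The datum is square integrable, divergence-free and tangent to the wall. Solutions are Leray-Hopf solutions, which are unique if $n=1$. We ask what Prandtl's description of the flow at the wall requires of the flow in the interior.

**1.1. Previous results.** Sammartino and Caflisch [14] justified the Prandtl expansion for analytic data; see [1] for data that slip at the wall. Maekawa [10] treated regular vorticity supported away from the wall. Building on [13], Kukavica, Vicol and Wang [9] proved the inviscid limit for data analytic only near the wall; see [20] for three dimensions. Kukavica, Nguyen, Vicol and Wang [8] then obtained the expansion with error $O(\epsilon)$, assuming weighted $H^4$ regularity of the interior Euler vorticity. Near the wall, Sobolev regularity is not enough [5], and the Gevrey result [4] needs a concave layer.

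Two rougher classes have been treated in the half-plane. For bounded vorticity supported away from the wall, Huang, Wang, Yue and Zhang [6] proved the inviscid limit in $L^p$, $2\le p<\infty$, at the rate $\nu^{1/(4p)-Ct}$. They also state a Prandtl expansion with error $o(1)$. Wang, Yue and Zhang [19] justified a matched expansion for a point vortex, and note that their method extends to several vortices. The first work uses a globally bounded velocity, and the second an explicit interior profile.

**1.2. The present paper.** We determine the optimal interior hypothesis among rearrangement-invariant ones (Theorems 3.1 and 3.4). It covers vortex sheets, concentrated vortices with arbitrary cores, and all vorticities in $L^1\cap L^{2,\infty}$. For such data one has neither a distinguished Euler solution nor a rate of convergence in the interior. Nevertheless, the expansion holds near the wall at the rate of [8]. When a Lipschitz Euler solution exists, it may be used as the outer flow (Corollary 3.3).

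The proof has three parts. First, a velocity bound on one slab gives uniform analytic bounds below that slab. Second, near the wall the pressure is determined by its Cauchy data, and its normal derivative is $O(\epsilon t^{-1/2})$. If the Euler and Prandtl equations are driven by the true wall pressure, the error therefore solves a closed heat equation. These two parts give Theorem 3.2. Third, a barrier argument shows that the rough vorticity needs a time of order one to reach the slab.

Driving the Prandtl equations by the actual wall pressure is an old engineering practice, going back to Hiemenz. Our analytic norms are modelled on [8, 9, 10, 13], the reduction of the Stokes system is Ukai's [18], and the shrinking domains of Lemma 5.1 are in the spirit of [17]. The barrier argument uses the symmetrization of [3, 15], as do the confinement results [7, 11] for vorticity of one sign. The lower bound for the speed of a dipole in Section 11 adapts an argument from [7].

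Sections 2 and 3 contain the statements, and Section 4 the analytic tools. Sections 5–7 treat the flow near the wall, and Section 8 the interior. The remaining proofs occupy Sections 9–11.

## 2. The Euler+Prandtl approximation near the wall

For $0<\lambda\le1/2$ we use the complex domains
$$E_\lambda=\{|\operatorname{Im}x|<\lambda,\ |y|<\lambda\},\qquad \Sigma_\lambda=\{|\operatorname{Im}x|<\lambda,\ |\operatorname{Im}y|<\lambda\operatorname{Re}y\},\qquad W_\lambda=E_\lambda\cap\Sigma_\lambda,$$
and the norm
$$\|f\|_{\mathcal L^1_\lambda}=\int_0^\lambda\sup\{|f(x,y)|:(x,y)\in W_\lambda,\ \operatorname{Re}y=r\}\,dr.$$

**The initial data.** Fix $\lambda$ and $M\ge1$. The data may depend on $\epsilon$, and need not vanish at the wall. Our hypothesis near the wall is the following.

**(A)** For $0<y<\lambda$,
$$u_0=u_0^{\rm E}(x,y)+\tilde u_0(x,y/\epsilon)+\epsilon u_{\rm e0}(x,y),$$
where the three functions are holomorphic and real at real points, with $|u_0^{\rm E}|\le M$ in $E_\lambda$, $|\tilde u_0(x,Y)|\le M(1+|Y|)^{-2}$ in $\Sigma_\lambda$, and $|u_{\rm e0}|\le M$ in $W_\lambda$.

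The interior hypothesis is used only for $n=1$.

**(B)** For $y>\lambda/2$ we have $\omega_0=\omega_0^++\omega_0^-+f_0$, where $\|f_0\|_{L^1\cap L^\infty}\le M$. The $\omega_0^\pm$ are signed measures of total variation at most $M$, whose supports are at distance at least $\lambda$. The negative part of $\omega_0^+$ and the positive part of $\omega_0^-$ are functions $g$ satisfying $|\{g>s\}|\le M^2s^{-2}$ for all $s>0$.

Either measure may be zero.

**The outer flow.** An outer flow is a solution $(\mathbf u^{\rm E},p^{\rm E})$ of the Euler equations in a strip $0\le y<\delta$, with $v^{\rm E}|_{y=0}=0$ and $u^{\rm E}|_{t=0}=u_0^{\rm E}$. Its vorticity is $\omega^{\rm E}$. The wall traces of $u^{\rm E}$, $p^{\rm E}$ and $p$ are denoted by $U$, $P^{\rm E}$ and $P$.

**The Prandtl corrector.** The corrector $\tilde u(t,x,Y)$ of an outer flow solves
$$\partial_t\tilde u-\partial_Y^2\tilde u+\mathcal N=0,\qquad \tilde u|_{Y=0}=-U,\qquad \tilde u|_{t=0}=\tilde u_0,\tag{2.1}$$
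where
$$\mathcal N=(U+\tilde u)\cdot\nabla_x\tilde u+\tilde u\cdot\nabla_xU-\Big(\operatorname{div}_xU+\frac1Y\int_0^Y\operatorname{div}_x\tilde u\,dY'\Big)Y\partial_Y\tilde u .$$
Thus $U+\tilde u$ solves the Prandtl equations. As a function of $y$, the corrector is evaluated at $Y=y/\epsilon$. We put $\omega^{\rm P}=\operatorname{curl}(\tilde u,0)$.

**The expansion.** We say that *the expansion holds with constants $(T_*,\delta,C)$* if there are an outer flow and a corrector on $[0,T_*]$ with the following properties. They are holomorphic, with $|\mathbf u^{\rm E}|\le C$ in $E_\delta$ and $|\tilde u|\le C(1+|Y|)^{-2}$ in $\Sigma_\delta$. For $0<t\le T_*$, the solution $\mathbf u$ extends holomorphically to $W_\delta$, where
$$|u-u^{\rm E}-\tilde u|+|v-v^{\rm E}|\le C\epsilon,\qquad |\omega-\omega^{\rm E}-\omega^{\rm P}|\le\frac{C\epsilon}{|y|+\epsilon\sqrt t}.\tag{2.2}$$

## 3. Main results

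THEOREM 3.1. *Let $n=1$ and assume* (A) *and* (B)*. Then the expansion holds, with $P^{\rm E}=P$ and with constants depending only on $\lambda$ and $M$. If also $\|\partial_yu_{\rm e0}\|_{\mathcal L^1_\lambda}\le M$, then*
$$\sup_{0<t\le T_*}\|\omega-\omega^{\rm E}-\omega^{\rm P}\|_{\mathcal L^1_\delta}\le C\epsilon.\tag{3.1}$$

Hypothesis (B) allows finitely many disjoint compact vortex sheets, each of one sign and with no smoothness. Since the constants do not involve the energy, it also allows separated vortices of either sign whose cores shrink arbitrarily fast with $\epsilon$.

Without (B), we have a necessary and sufficient condition.

THEOREM 3.2. *Let $n\in\{1,2\}$, and consider a family of solutions satisfying* (A) *and $\|\mathbf u_0\|_{L^2}\le M$. The following are equivalent.*

(i) *The expansion holds with constants independent of $\epsilon$.*

(ii) *There are $T>0$ and $0<y_1<y_2<\lambda$ such that $\mathbf u$ is bounded on $(0,T)\times\{y_1<y<y_2\}$, uniformly in $\epsilon$. If $n=2$, each $\mathbf u$ is also bounded on $(0,T)\times\{y<y_2\}$, with no uniformity required.*

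In these theorems the outer flow depends on $\epsilon$. Along a subsequence it may be replaced by a fixed one, with velocity error $o(1)$ (Remark 6.3). For Lipschitz Euler flows the full rate is kept.

COROLLARY 3.3. *Consider a family with $\epsilon\to0$ as in Theorem 3.1. Let $\mathbf u^*$ be a fixed finite-energy Euler solution in $\mathbb H$, tangent to the wall, with $\nabla\mathbf u^*\in L^\infty(0,T;L^2\cap L^\infty)$. Suppose that $u^*(0)=u_0^{\rm E}$ for $y<\lambda$ and $\|\mathbf u_0-\mathbf u^*(0)\|_{L^2(y>\lambda/2)}\le M\epsilon$. Then the expansion holds with outer flow $\mathbf u^*$ and constants independent of $\epsilon$, as does* (3.1) *under its additional hypothesis. Moreover,*
$$\sup_{t\le T_*}\|\mathbf u-\mathbf u^*-(\tilde u,0)\|_{L^2(\mathbb H)}\le C\epsilon.$$

The data of [8] satisfy these hypotheses for small $\lambda$; see (5.5), (6.9), (7.1) and Lemma 7.7 there. The corollary therefore contains the near-wall conclusions of [8, Theorem 3.1 and Corollary 3.2], up to the size of the analytic domain. The interior $H^3$ estimate in [8] has no analogue for rough data.

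Finally, (B) is sharp. Let $n=1$ and $Q=(-1,1)\times(2,4)$.

THEOREM 3.4. *Let $X$ be a rearrangement-invariant Banach function space on $Q$ that is not contained in $L^{2,\infty}(Q)$, for instance $L^p$ with $1\le p<2$. There is $\omega_0\in X$, odd in $x$ and nonnegative for $x>0$, such that $\mathbf u_0=\nabla^\perp\Delta_D^{-1}\omega_0$ has finite energy and*
$$\limsup_{\epsilon\to0}\|\mathbf u\|_{L^\infty((0,T)\times\mathbb T\times J)}=\infty$$
*for every $T>0$ and every open interval $J\subset(0,1)$.*

This datum is independent of $\epsilon$ and satisfies (A), since it is irrotational near the wall. Yet the expansion fails on every time interval. So weak $L^2$ cannot be enlarged in (B), and the separation of the supports cannot be dropped.

## 4. The functional framework

**4.1. The analytic norms.** We write $f_\xi$ for the Fourier coefficients in $x$, and set $k=|\xi|$ and $\hat\xi=\xi/k$, with $\hat0=0$. Formulas containing these symbols are meant mode by mode. For $\sigma\le1/2$, let
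$$\Omega_\sigma=\{y\in\mathbb C:|\operatorname{Im}y|<\operatorname{Re}y\,(\sigma-\operatorname{Re}y)\},\qquad D=(\nabla_x,y\partial_y),\qquad Z_\sigma=y(\sigma-y)\partial_y.$$
For functions with holomorphic coefficients, define
$$\|f\|_\sigma=\sum_\xi\sup_{\Omega_\sigma}e^{(\sigma-\operatorname{Re}y)k/2}|f_\xi|,\qquad |f|_\sigma=\sum_\xi\sup_{\Omega_\sigma}e^{2(\sigma-\operatorname{Re}y)k}|f_\xi|,$$
$$\|f\|_{1,\sigma}=\|f\|_\sigma+\|\nabla_xf\|_\sigma+\|Z_\sigma f\|_\sigma.$$
These are algebra norms, increasing in $\sigma$. Since $\Omega_\sigma$ is convex, $f\mapsto y^{-1}\int_0^yf$ is a contraction for the first two.

If $y\in\Omega_\sigma$ and $\sigma<\sigma'$, then $\Omega_{\sigma'}$ contains the disc about $y$ of radius $c(\sigma'-\sigma)|y|$. Cauchy's formula gives
$$\|Df\|_\sigma\lesssim(\sigma'-\sigma)^{-1}\|f\|_{\sigma'},\tag{4.1}$$
and likewise for the other two norms. For $\|\cdot\|_{1,\sigma}$ one also uses $|Z_\sigma y\partial_yf|\le|y\partial_yZ_{\sigma'}f|+|y\partial_yf|$ on $\Omega_\sigma$.

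**4.2. A shrinking radius.** The next lemma is a standard form of the Cauchy-Kowalevski argument; cf. [2, 8]. In it, $\|\cdot\|_\sigma$, $\sigma_1\le\sigma\le\sigma_0$, is any increasing scale of Banach norms satisfying (4.1) for some operator $D$. For $\gamma\ge1$ and $t\le(\sigma_0-\sigma_1)/(2\gamma)$, put
$$d(t,\sigma)=\sigma_0-\sigma-\gamma t,\qquad [\![f]\!]=\sup_{d(t,\sigma)>0}\big(\|f(t)\|_\sigma+d(t,\sigma)^{1/3}\|Df(t)\|_\sigma\big).$$

LEMMA 4.1. (i) *Let $[\![f^0]\!]\le A_0$. Let $g[f](t,s)$ be a sum of constant, linear and bilinear terms in $f(s)$. Suppose that, whenever $d(s,\sigma)>0$, each term has norm at most $A\,d(s,\sigma)^{-1/3}$ times the product of the $[\![\cdot]\!]$ norms of its arguments. If $\gamma$ is large in terms of $A_0$ and $A$, then*
$$f(t)=f^0(t)+\int_0^tg[f](t,s)\,ds$$
*has a unique solution with $[\![f]\!]\le A_0+1$. It is Lipschitz in $f^0$ and $g$.*

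(ii) *If $N\ge0$ is bounded and*
$$N(t,\sigma)\le\frac\alpha{d(t,\sigma)}+A\int_0^t\frac{N(s,\sigma+d(s,\sigma)/2)}{d(s,\sigma)}\,ds,$$
*then $N\le2\alpha/d$ provided $\gamma\ge4A$.*

PROOF. If $\|g\|_\sigma\le d(s,\sigma)^{-1/3}$, then $\|Dg\|_\sigma\lesssim d(s,\sigma)^{-4/3}$ by (4.1). Integration gives $[\![\int_0^tg\,ds]\!]\lesssim1/\gamma$, and (i) follows by contraction. In (ii), the quantity $S=\sup dN$ satisfies $S\le\alpha+2AS/\gamma$. ∎

**4.3. Kernel estimates.** Let $e^{\tau\Delta}$ be the Dirichlet heat semigroup, and let
$$\mathcal If=\int_y^\infty e^{-k(z-y)}f(z)\,dz,\qquad \mathcal Jf=\int_0^ye^{-k(y-z)}f(z)\,dz.$$

LEMMA 4.2. *Let $\mathcal K$ be one of $e^{\tau\Delta}$, $\sqrt\tau\,\partial_ye^{\tau\Delta}$, $k\mathcal I$, $k\mathcal J$. For $f$ defined on $\Omega_\sigma\cup[\sigma,\infty)$,*
$$\|\mathcal Kf\|_{1,\sigma}\lesssim\|f\|_{1,\sigma}+\sum_\xi(1+k)\|f_\xi\|_{L^\infty(\sigma,\infty)},\tag{4.2}$$
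*and the sum is absent for $k\mathcal J$. If $f=0$ on $(\varsigma,\infty)$ and $\|f\|_{1,\sigma}\le(\varsigma-\sigma)^{-1/3}$ for $\sigma_1\le\sigma<\varsigma$, then for the same $\sigma$*
$$\|\mathcal Kf\|_{1,\sigma}\lesssim(\varsigma-\sigma)^{-1/3}.\tag{4.3}$$

PROOF. Extend $f$ oddly for the heat operators, and by zero for the others. Each $y\in\Omega_\sigma$ lies on a contour $\{r+i\theta r(\sigma-|r|)_+:r\in\mathbb R\}$ with $|\theta|<1$, whose slope is at most $1/2$. By Cauchy's theorem, $\mathcal Kf(y)=\int h(y-z)f(z)\,dz$ along this contour, where $h$ is the kernel of $\mathcal K$.

Put $r=\operatorname{Re}(y-z)$. Then $\operatorname{Re}\,(y-z)^2\ge3r^2/4$, and $k|r|/2\le\tau k^2+r^2/(16\tau)$. In all four cases it follows that
$$e^{k|r|/2}\big(|h|+|y-z||h'|\big)\le\mathsf h(r),\qquad \int\mathsf h\lesssim1,\qquad \mathsf h(r)\lesssim|r|^{-1}.\tag{4.4}$$
This bounds $\mathcal Kf$ and $\nabla_x\mathcal Kf$. Next extend $\mathsf a(z)=z(\sigma-z)$ by zero beyond $\sigma$, and oddly. It is Lipschitz on the contour, and
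$$Z_\sigma\mathcal Kf=\int h'(y-z)\big(\mathsf a(y)-\mathsf a(z)\big)f\,dz+\int h(y-z)\,\partial_z(\mathsf af)\,dz.$$
A jump of $h$ at zero does not contribute. This proves (4.2).

For (4.3), split $f$ at $\sigma'=(\sigma+\varsigma)/2$ and apply (4.2) to the lower part. On $(\sigma',\varsigma)$ we have $\sum_\xi(1+k)|f_\xi(z)|\lesssim(\varsigma-z)^{-1/3}$. By the last bound in (4.4), the upper part contributes at most $C(\varsigma-\sigma)^{-1}(\varsigma-\sigma)^{2/3}$. ∎

## 5. Uniform analyticity of the Navier-Stokes solution in a strip

Assume (A), and fix equally spaced heights $0<a_0<a_1<\dots<a_8<\lambda$. Let $H_\xi=e^{-i\xi\cdot x-ky}$. In this section we suppose that, for $t\le T$ and all $\xi$,
$$|\mathbf u|\le L\ \text{ on }\{a_0<y<a_8\},\qquad \Big|\int_{y>a_7}\mathbf u\otimes\mathbf u:\nabla^2H_\xi\Big|\le Le^{-a_6k}.\tag{5.1}$$
A bound on the energy implies the second condition. If $n=2$, we also suppose that $\mathbf u$ is bounded for $y<a_8$; the size of this bound is not used. Constants may depend on $\lambda$, $M$, $L$ and the heights. All statements hold for $t\le\min(T,T_1)$, where $T_1>0$ has the same dependence and may decrease from line to line.

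LEMMA 5.1. *We have $\|\mathbf u(t)\|_{C^6(a_1\le y\le a_7)}\le C$.*

PROOF. Let $m=8$ and $\beta=m+1-(n+1)/2$. For $z=(x,y)$, put
$$\eta(t,z)=\min(y-a_0,a_8-y)-\tfrac14(a_1-a_0)-Vt,$$
$$N(t)=\sup_{s\le t,\ \eta(s,z)>0}\eta^\beta\|\nabla^m\omega(s)\|_{L^2(B(z,\eta/4))}.$$
We use Serrin's interior regularity [16]: a bounded solution with unit viscosity has bounded spatial derivatives in a smaller ball, up to $t=0$ if the datum is smooth. The bounds depend only on the velocity bound and the datum, as one sees by iterating local estimates for $(\partial_t-\Delta)\omega=-\operatorname{curl}\operatorname{div}(\mathbf u\otimes\mathbf u)$. Applied to $\mathbf u(\nu t,\nu z)$, this gives $|\nabla^m\omega|\le C\nu^{-m-1}$ where $\eta>0$. Hence $N$ is continuous, and points with $\eta\le\nu$ contribute at most $C$ to it.

Now fix $(t,z)$ with $\eta(t,z)\ge\nu$, and let $r(s)=\eta(s,z)$ for $s\le t$. Cover $B(z,3r/4)$ by boundedly many of the balls in the definition of $N$. Interior div-curl estimates give
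$$\|\mathbf u(s,z+r\,\cdot)\|_{H^{m+1}(B_{1/2})}\lesssim1+N(t).$$
Let $\chi=\chi_0(|\cdot-z|/r(s))$, where $\chi_0$ decreases from $1$ to $0$ on $[1/4,1/2]$. Then $\partial_s\chi\le0$. Since $\nu\le r$, the $H^m$ energy estimate for the vorticity gives, by scaling,
$$\frac d{ds}\int\chi^2|\nabla^m\omega|^2\lesssim(1+N(t))^3\,r(s)^{-2\beta-1}.$$
As $r'=-V$, we obtain $N^2\le C+C(1+N)^3/V$. For large $V$, continuity gives $N\le C$. The lemma follows for $Vt\le(a_1-a_0)/4$. ∎

PROPOSITION 5.2. *We have $\|\mathbf u(t)\|_{a_2}\le C_0$, where $C_0$ is independent of $L$. Moreover,*
$$\epsilon\|\partial_y\mathbf u\|_{a_2}+\sum_\xi e^{a_0k/2}\big(k|P_\xi|+\epsilon^{-1}|\partial_yp_\xi(0)|\big)\le Ct^{-1/2}.\tag{5.2}$$

PROOF. **Step 1. Reduction to the heat equation.** Write $F=(F_\parallel,F_\perp)=\mathbf u\cdot\nabla\mathbf u$ and, following [18], $w=u+i\hat\xi v$. Incompressibility gives
$$v=-i\xi\cdot\mathcal Jw,\qquad u=w-i\hat\xi v.\tag{5.3}$$
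From $\Delta p=-\operatorname{div}F$ we get $(\partial_y+k)p=\mathcal I\operatorname{div}F$ for $\xi\ne0$. Integrating by parts, we find for every $\xi$ that
$$(\partial_t-\nu\Delta)w=\mathcal MF:=-F_\parallel+k\hat\xi\,\mathcal I(\hat\xi\cdot F_\parallel-iF_\perp),\qquad w|_{y=0}=0.$$
Let $\varsigma(t)=a_3-\gamma t$. Let $\zeta(y)$ equal $1$ on $[0,a_4]$ and vanish beyond $a_5$. Then
$$\zeta w=e^{\nu t\Delta}(\zeta w_0)+\int_0^te^{\nu(t-s)\Delta}\big(\mathcal M(1_{y<\varsigma(s)}F)+G\big)\,ds,\tag{5.4}$$
where $G=\zeta\mathcal M(1_{y>\varsigma}F)-\nu(2\zeta'\partial_yw+\zeta''w)$.

We treat $G$ as a given force. On $[\varsigma,a_5]$ it satisfies $|G_\xi|\lesssim(1+k)^{-4}$. Indeed, Lemma 5.1 controls everything except the integral over $(a_7,\infty)$ in $\mathcal I$. That part is a bounded multiple of $e^{ky}\int_{\{z>a_7\}}F\cdot\nabla H_\xi$, which is exponentially small in $k$ by (5.1) and an integration by parts. For $y<\varsigma$ we have $G_\xi=c_\xi e^{-k(\varsigma-y)}$, with the same bound on $c_\xi$. Thus (4.2) gives $\|e^{\tau\Delta}G(s)\|_{1,\sigma}\le C$ for $\sigma<\varsigma(s)$.

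**Step 2. An analytic solution.** We solve (5.4) on $\Omega_{\varsigma(t)}$, computing $F$ from the unknown by (5.3). We use the scale $\|\cdot\|_{1,\sigma}$, $a_2\le\sigma\le a_3$. By (A), (4.1), and (4.2) at $\sigma=a_4$, the norm $[\![e^{\nu t\Delta}(\zeta w_0)]\!]$ is bounded independently of $L$.

By (5.3) and $\partial_yv=-\operatorname{div}_xu$, the norms of $\mathbf u$ and $D\mathbf u$ are controlled by those of $w$ and $Dw$. Averaging in $y$, and using $y\partial_y(v/y)=-\operatorname{div}_xu-v/y$, we also have
$$\|v/y\|_\sigma\lesssim\|w\|_{1,\sigma},\qquad \|v/y\|_{1,\sigma}\lesssim\|Dw\|_{1,\sigma}.$$
Now $\sigma v\partial_y=(v/y)Z_\sigma+v\,y\partial_y$. For two such fields, the Leibniz rule therefore gives
$$\|\mathbf u_1\cdot\nabla\mathbf u_2\|_{1,\sigma}\lesssim\|w_1\|_{1,\sigma}\|Dw_2\|_{1,\sigma}+\|Dw_1\|_{1,\sigma}\|w_2\|_{1,\sigma}\lesssim d^{-1/3}[\![w_1]\!][\![w_2]\!].$$
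By (4.3), this bound survives the application of $e^{\tau\Delta}\mathcal M1_{y<\varsigma}$. For large $\gamma$, Lemma 4.1 yields a solution $\check w$, with $[\![\check w]\!]$ bounded independently of $L$. Let $\check{\mathbf u}$ be its velocity and $\check F=\check{\mathbf u}\cdot\nabla\check{\mathbf u}$. For real $y<\varsigma$,
$$|\check{\mathbf u}|\lesssim1,\qquad |\check F|+y|\nabla\check{\mathbf u}|\lesssim(\varsigma-y)^{-1/3}.$$

**Step 3. Identification.** Let $\mathbf r$ solve the no-slip Stokes system in $\mathbb H$, with zero datum and force $-1_{y<\varsigma}(\check F-F)$. This force lies in $L^{4/3}_{t,x,y}$ if $n=1$ and in $L^2_{t,x,y}$ if $n=2$, so $\mathbf r$ satisfies the energy identity. By (5.3) and (5.4), $\mathbf r=\check{\mathbf u}-\mathbf u$ for $y<\varsigma$. There,
$$\check F-F=\check{\mathbf u}\cdot\nabla\mathbf r+\mathbf r\cdot\nabla\mathbf u=\mathbf u\cdot\nabla\mathbf r+\mathbf r\cdot\nabla\check{\mathbf u}.$$
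For $n=1$, use the first form and Ladyzhenskaya's inequality. For $n=2$, use the second form, Hardy's inequality, and $\|\mathbf r\|_{L^\infty_yL^2_x}^2\lesssim\|\mathbf r\|_2\|\nabla\mathbf r\|_2$. In both cases
$$\tfrac12\tfrac d{dt}\|\mathbf r\|_2^2+\nu\|\nabla\mathbf r\|_2^2\le C_{\mathbf u}(1+\|\nabla\mathbf u\|_2)\|\mathbf r\|_2\|\nabla\mathbf r\|_2.$$
Grönwall's lemma gives $\mathbf r=0$, and hence $\|\mathbf u\|_{a_2}\le C_0$.

**Step 4. The wall pressure.** Differentiate (5.4) in $y$ and apply Lemma 4.2 to $\sqrt\tau\partial_ye^{\tau\Delta}$. This gives $\|\partial_y\mathbf u\|_{a_2}\lesssim(\nu t)^{-1/2}$. At $y=0$ we have $F=0$, and the equations give
$$\partial_yp=-\nu\operatorname{div}_x\partial_yu,\qquad i\xi P+i\hat\xi\,\partial_yp=-\mathcal MF.$$
Steps 1–3 show that $\|\mathcal MF\|_{a_2}\le C$. Since $a_0<a_2$, (5.2) follows. ∎

## 6. Size of the Euler and Prandtl solutions in analytic norms

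If $\Delta q=-\operatorname{div}\Phi$ and $\Phi_\perp|_{y=0}=0$, variation of constants gives
$$q(y)=\cosh(ky)\,q(0)+\frac{\sinh ky}k\,\partial_yq(0)-\int_0^y\big(i\sinh k(y-z)\,\hat\xi\cdot\Phi_\parallel+\cosh k(y-z)\,\Phi_\perp\big)dz.\tag{6.1}$$
Let $\mathcal V\Phi$ be $i\xi$ times the last term, including its sign. Define
$$\|f\|^{\rm E}_\sigma=\sum_\xi\sup_{|y|<\sigma}e^{2(\sigma-|y|)k}|f_\xi|,\qquad \|f\|_\sigma^{\rm P}=\sum_\xi e^{\sigma k}\sup_{|\operatorname{Im}Y|<\sigma\operatorname{Re}Y}(1+|Y|)^2|f_\xi|.$$
Integrate along the segment $[0,y]$ and use $\int_0^\infty ke^{kr}e^{-2kr}dr\le1$. This shows that
$$\mathcal V\ \text{ and }\ f\mapsto\int_0^y\operatorname{div}_xf\quad\text{are bounded for }\|\cdot\|_\sigma^{\rm E}\text{ and for }|\cdot|_\sigma.\tag{6.2}$$
The factor $2$ in these weights is what prevents a loss of derivatives.

LEMMA 6.1. *Assume* (A) *and* (5.2)*, and let $\rho=a_0/8$. There is an outer flow with $P^{\rm E}=P$ and $\|\mathbf u^{\rm E}\|^{\rm E}_\rho\le C$, on a time interval independent of $\epsilon$.*

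PROOF. Put $v^{\rm E}=-\int_0^y\operatorname{div}_xu^{\rm E}$ and $F^{\rm E}=\mathbf u^{\rm E}\cdot\nabla\mathbf u^{\rm E}$. Consider
$$u^{\rm E}=u_0^{\rm E}-\cosh(ky)\int_0^ti\xi P\,ds-\int_0^t(F^{\rm E}_\parallel+\mathcal VF^{\rm E})\,ds.$$
The first two terms are bounded in $\|\cdot\|^{\rm E}_{2\rho}$. By (6.2), the last integrand has norm at most $C\|u^{\rm E}\|^{\rm E}_\sigma\|\nabla u^{\rm E}\|^{\rm E}_\sigma$. Lemma 4.1, with $D=\nabla$ and $\rho\le\sigma\le3\rho/2$, gives a solution.

Define $p^{\rm E}$ by (6.1), with $\Phi=F^{\rm E}$ and Cauchy data $(P,0)$. The tangential Euler equation holds by construction. The function $\partial_tv^{\rm E}+F_\perp^{\rm E}+\partial_yp^{\rm E}$ vanishes at $y=0$, and its $y$-derivative is $\operatorname{div}F^{\rm E}+\Delta p^{\rm E}=0$. So the normal equation holds as well. ∎

LEMMA 6.2. *Assume* (A)*, $\rho\le\lambda/2$, and $\sup_t\sum_\xi e^{\rho k}|U_\xi|\le L$. Then* (2.1) *has a solution with $\|\tilde u\|^{\rm P}_{\rho/2}\le C$. Its lifespan and $C$ depend only on $\rho,\lambda,M,L$.*

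PROOF. Write (2.1) as
$$\tilde u=e^{t\partial_Y^2}\tilde u_0-\int_0^t\frac{Ye^{-Y^2/4(t-s)}}{\sqrt{4\pi}\,(t-s)^{3/2}}\,U(s)\,ds-\int_0^te^{(t-s)\partial_Y^2}\mathcal N\,ds.$$
Use the scale $\|f\|_{1,\sigma}^{\rm P}=\|f\|^{\rm P}_\sigma+\|Df\|_\sigma^{\rm P}$, with $D=(\nabla_x,Y\partial_Y)$ and $\rho/2\le\sigma\le3\rho/4$. For $t\le1$ the heat semigroup is bounded on this scale. To see this, repeat the proof of (4.2) on lines through the origin, with $\mathsf a(Y)=Y$; the Gaussian absorbs the polynomial weight. In the sector, the kernel of the second term has time integral $O(e^{-c|Y|^2})$ in absolute value. Thus the first two terms are bounded in $\|\cdot\|_\rho^{\rm P}$.

In each product in $\mathcal N$, put the weight on a factor $\tilde u$ or $D\tilde u$ that is not averaged. This gives
$$\|\mathcal N\|^{\rm P}_{1,\sigma}\lesssim\big(1+\|\tilde u\|^{\rm P}_{1,\sigma}\big)\big(\|\tilde u\|^{\rm P}_{1,\sigma}+\|D\tilde u\|^{\rm P}_{1,\sigma}\big),$$
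together with its bilinear version. Lemma 4.1 applies. ∎

REMARK 6.3. Suppose that $u_0^{\rm E}$ and $\tilde u_0$ do not depend on $\epsilon$. Then the two profiles depend continuously on $\int_0^t\nabla_xP\,ds$. By (5.2), these functions form a precompact family, uniformly in time, at every radius of analyticity below $a_0/2$. Along a subsequence the profiles therefore converge uniformly to a fixed outer flow and its corrector.

## 7. The error estimate

PROPOSITION 7.1. *Assume* (A) *and the conclusions of Proposition 5.2. Suppose that an outer flow and its corrector satisfy, for some $\rho\le a_0/8$,*
$$\|\mathbf u^{\rm E}\|_\rho^{\rm E}+\|\tilde u\|_\rho^{\rm P}\le L,\qquad \sum_\xi ke^{\rho k}|P_\xi-P_\xi^{\rm E}|\le L\epsilon t^{-1/2}.\tag{7.1}$$
*Then the expansion holds with constants independent of $\epsilon$. If $\|\partial_yu_{\rm e0}\|_{\mathcal L^1_\lambda}\le M$, then* (3.1) *holds too.*

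PROOF. Let $b=\rho/50$. Write $f=\mathcal O(\alpha)$ if $|f|_\sigma\le C_\sigma\alpha$ for every $\sigma<10b$. This property is preserved by $D$.

**Step 1. The error equation.** Set
$$\tilde v=-\int_0^y\operatorname{div}_x\tilde u\,dy',\qquad \mathbf u^{\rm a}=\mathbf u^{\rm E}+(\tilde u,\tilde v),\qquad \mathbf e=(e,e_\perp)=\mathbf u-\mathbf u^{\rm a}.$$
Then $e|_{y=0}=0$, $e|_{t=0}=\epsilon u_{\rm e0}$, and $e_\perp=-\int_0^y\operatorname{div}_xe$. Direct expansion gives
$$F-F^{\rm E}=A+R+(\mathcal N,0),\qquad A=\mathbf u\cdot\nabla\mathbf e+\mathbf e\cdot\nabla\mathbf u^{\rm a},$$
where
$$R_\parallel=(u^{\rm E}-U)\cdot\nabla_x\tilde u+\tilde u\cdot\nabla_x(u^{\rm E}-U)+(v^{\rm E}+y\operatorname{div}_xU)\partial_y\tilde u+\tilde v\,\partial_yu^{\rm E},$$
$$R_\perp=\tilde u\cdot\nabla_xv^{\rm E}-v^{\rm E}\operatorname{div}_x\tilde u+u^{\rm a}\cdot\nabla_x\tilde v-\tilde v\operatorname{div}_xu^{\rm a}.$$
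The functions $\mathbf u$, $\mathbf u^{\rm a}$, $v/y$, $v^{\rm E}/y$, $(u^{\rm E}-U)/y$ and $(v^{\rm E}+y\operatorname{div}_xU)/y^2$ are $\mathcal O(1)$. The functions $y\tilde u$ and $\tilde v$ are $\mathcal O(\epsilon)$. Hence $A=\mathcal O(1)$ and $R=\mathcal O(\epsilon)$. Also $\mathcal V(\mathcal N,0)=\mathcal O(\epsilon)$, because $\mathcal N$ decays like $(1+|y|/\epsilon)^{-2}$.

Apply (6.1) to $q=p-p^{\rm E}$, noting that $\partial_yp^{\rm E}=0$ at the wall. By (5.2) and (7.1),
$$\nabla_xq=\mathcal VA+\mathcal O(\epsilon t^{-1/2}).$$
Subtracting the Euler and Prandtl equations from (1.1), we obtain
$$S:=(\partial_t-\nu\Delta)e=-A_\parallel-R_\parallel-\nabla_xq+\nu\Delta u^{\rm E}+\nu\Delta_x\tilde u.\tag{7.2}$$
In $A$, write $v\partial_y=(v/y)y\partial_y$ and $e_\perp\partial_y=(e_\perp/y)y\partial_y$. Then (6.2) gives
$$|A|_\sigma\lesssim|e|_\sigma+|De|_\sigma,\qquad |S|_\sigma\lesssim|A|_\sigma+\epsilon t^{-1/2}\qquad(\sigma\le9b).\tag{7.3}$$

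**Step 2. The uniform estimate.** Let $\zeta$ equal $1$ on $[0,4b]$ and vanish beyond $5b$. We claim that, for $\tau\le\epsilon^2$ and $\sigma<\sigma'\le3b$,
$$|e^{\tau\Delta}(\zeta f)|_\sigma+\sqrt\tau\,|\partial_ye^{\tau\Delta}(\zeta f)|_\sigma\lesssim|f|_{\sigma'}+\frac\epsilon{\sigma'-\sigma}|f|_{9b}.\tag{7.4}$$
Use the contours of Lemma 4.2. If $k\le1/\epsilon$, then $2k|r|\le16+r^2/(16\tau)$, so the weighted kernels are dominated by a Gaussian of width $C\sqrt\tau$. The part $|\operatorname{Re}z|<\sigma'$ of the contour gives the first term. On the rest, the Gaussian has mass $O(\epsilon/(\sigma'-\sigma))$. If $k>1/\epsilon$, use the unweighted kernel bound and $e^{6bk}\lesssim\epsilon e^{8bk}$. This proves (7.4).

Apply Duhamel's formula to $\zeta e$. The commutator $\nu(2\zeta'\partial_ye+\zeta''e)$ contributes $O(\nu)$, by the unweighted bound. Using (7.3), (7.4) with $\sigma'=\sigma+d/4$, and (4.1), we get
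$$|e(t)|_\sigma\lesssim\epsilon+\int_0^t\frac{\epsilon+|e(s)|_{\sigma+d(s,\sigma)/2}}{d(s,\sigma)}\,ds+\frac{\epsilon^2}{d(t,\sigma)},\qquad d(s,\sigma)=3b-\sigma-\gamma s.$$
Since $e=\mathcal O(1)$, Lemma 4.1(ii) applies to $\epsilon+|e|_\sigma$, with $\sigma_1=2b$. It gives $|e|_{2b}\lesssim\epsilon$ for a time independent of $\epsilon$.

Now return to (7.3), to the second term in (7.4), and to (6.1) and its $y$-derivative. For every $\sigma<2b$ we obtain
$$|\mathbf e|_\sigma\lesssim\epsilon,\qquad |S|_\sigma+|\nabla q|_\sigma+\epsilon|\partial_ye|_\sigma\lesssim\epsilon t^{-1/2}.\tag{7.5}$$
Since also $|y\partial_ye|_b\lesssim\epsilon$, this proves (2.2).

**Step 3. The $L^1$ estimate.** For $\sigma\le b/2$, let
$$|f|^\flat_\sigma=\sum_\xi e^{\sigma k}\int_0^\sigma\sup\{|f_\xi(y)|:y\in\Omega_\sigma,\ \operatorname{Re}y=r\}\,dr.$$
Then $|fg|_\sigma^\flat\le|f|_\sigma^\flat|g|_b$. Estimate (4.1) holds for this norm, by the area form of Cauchy's estimate and Fubini's theorem.

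Use Duhamel's formula with a cutoff equal to $1$ on $[0,b/2]$ and supported in $[0,3b/4]$. The datum contributes $O(\epsilon)$ to $|\partial_ye|^\flat_{b/2}$ by hypothesis, and the force contributes $O(1)$ by (7.5). So this quantity is bounded. To improve the bound, let $\partial_y$ fall on the odd extension of the force. The jump at zero and the part $y\ge\sigma$ are $O(\epsilon s^{-1/2})$ by (7.5). Young's inequality gives
$$|\partial_ye(t)|_\sigma^\flat\lesssim\epsilon+\int_0^t|\partial_yS|_\sigma^\flat\,ds.$$

We differentiate (7.2). By (5.2), (7.5) and the decay of $\tilde u$, the function $\partial_y\tilde u$ and its $D$-derivatives are $O(\min\{\epsilon^{-1}t^{-1/2},\epsilon^2|y|^{-3}\})$. Their $\flat$ norms are therefore $O(t^{-1/2})$. Similarly, $\partial_yR_\parallel=O(\epsilon+(1+|y|/\epsilon)^{-2})$ has $\flat$ norm $O(\epsilon)$. The pressure term is covered by (7.5). Finally, $\partial_yA_\parallel$ consists of $\mathbf u\cdot\nabla\partial_ye+\mathbf e\cdot\nabla\partial_yu^{\rm a}$ and of products of the forms $\partial_ye\,\nabla_xu$ and $\partial_yu^{\rm a}\,\nabla_xe$. Hence
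$$|\partial_yS|^\flat_\sigma\lesssim|\partial_ye|_\sigma^\flat+|D\partial_ye|^\flat_\sigma+\epsilon t^{-1/2}.$$
Lemma 4.1(ii) on $[b/8,b/4]$ gives $|\partial_ye|_{b/8}^\flat\lesssim\epsilon$. This proves (3.1) with $\delta=b/16$. ∎

PROOF OF THEOREM 3.2. Clearly (i) implies (ii). Conversely, (ii) and the energy inequality give (5.1) with $(a_0,a_8)=(y_1,y_2)$. Apply Proposition 5.2, Lemmas 6.1 and 6.2, and Proposition 7.1. ∎

## 8. The confinement estimate

From now on $n=1$. The Biot-Savart kernel of the cylinder $\mathbb T\times\mathbb R$ is
$$K(x,y)=\frac{(-\sinh y,\ \sin x)}{4\pi(\cosh y-\cos x)}.$$
It is odd, and $|K(z)|\lesssim1+|z|^{-1}$. Splitting the kernel, and symmetrizing, we get respectively
$$\||K|*f\|_\infty\lesssim\|f\|_1+(\|f\|_1\|f\|_\infty)^{1/2},\qquad \Big|\int f\,(K*f)\cdot\nabla\phi\Big|\lesssim\|\nabla\phi\|_{W^{1,\infty}}\|f\|_1^2.\tag{8.1}$$
Let $\mathcal S_t$ be the propagator of $\partial_t+\mathbf u\cdot\nabla-\nu\Delta$, for a divergence-free drift $\mathbf u$. It preserves positivity and contracts every $L^p$. Nash's argument [12] gives $\|\mathcal S_tf\|_\infty\le C(\nu t)^{-1}\|f\|_1$ for $\nu t\le1$, with $C$ independent of the drift.

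PROPOSITION 8.1. *Let $\omega_0^\pm$ be smooth and satisfy the size conditions in* (B)*, with supports $K_\pm$ at distance at least $3\ell$. Let $\omega^\pm=\mathcal S_t\omega_0^\pm$. Suppose that on $[0,T]$ the drift is bounded, continuous and smooth in space, and that*
$$|\mathbf u-K*(\omega^++\omega^-)|\le B.$$
*There are $T_2,C>0$, depending only on $M,\ell,B$, such that for $t\le\min(T,T_2)$*
$$\int_{\operatorname{dist}(z,K_\pm)\ge\ell}|\omega^\pm|\le C\nu t,\qquad |\mathbf u(t,z)|\le C\ \text{ if }\operatorname{dist}(z,K_+\cup K_-)\ge2\ell.$$

PROOF. **Step 1. The barrier.** We make the following definitions for $\omega=\omega^+$ and for $\omega=-\omega^-$.

Choose $q$ with values in $[0,3]$ and $\|q\|_{C^2}\le C(\ell)$, equal to $0$ on $\operatorname{supp}\omega_0$ and to $3$ at distance at least $\ell$ from it. Let $\eta=q-V\sqrt t$, and restrict to times with $V\sqrt t\le1$, where $V\ge1$ is chosen below. Let $\Phi(r)$ equal $1$ for $r\le0$, $\cos^2(\pi r/2)$ on $[0,1]$, and $0$ for $r\ge1$. Put
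$$\phi_j=\Phi(2^j(1-\eta)),\qquad \mathcal Z_j=\{\eta>1-2^{-j}\},\qquad m_j=8^{-j}M.$$
Then $\phi_j$ vanishes off $\mathcal Z_j$ and is at least $1/2$ on $\mathcal Z_{j+1}$. Write $\phi_j'$ for its derivative in $\eta$. Checking $r\le1/4$ and $r\ge1/4$ separately gives $\Phi(r)\le|\Phi'(r)|+2\Phi(2r)$. Therefore
$$0\le\phi_j'\le\tfrac\pi22^j,\qquad \phi_j\le2^{-j}\phi_j'+2\phi_{j+1}.\tag{8.2}$$

Let $N\ge1$ be the least integer with $4^{-N}<\nu$, so that $\nu4^N\le4$. Let $g$ be the negative part of $\omega_0$, and let $\Lambda_j=32M^2/m_j$. Set
$$\varrho=\mathcal S_t|\omega_0|,\qquad g_j^{\rm lo}=\mathcal S_t(g1_{g\le\Lambda_j}),\qquad g_j^{\rm hi}=\mathcal S_t(g1_{g>\Lambda_j}).$$
Then $0\le g_j^{\rm lo}\le\min(\varrho,\Lambda_j)$. The weak $L^2$ bound gives $\|g_j^{\rm hi}\|_1\le2M^2/\Lambda_j=m_j/16$. Define
$$J_j=\int\phi_j(\varrho-2g_j^{\rm hi})=\int\phi_j(\omega+2g_j^{\rm lo})\quad(1\le j<N),\qquad J_N=\int\phi_N\varrho.$$
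These quantities vanish at $t=0$. We claim that $J_j<m_j$ for all $j$ and both signs.

**Step 2. Bounds up to the first contact.** Until the first time of equality, $\int\phi_j\varrho\le2m_j$. Hence $\int_{\mathcal Z_j}\varrho\le32m_j$ for $0\le j\le N$. For $i<j$, the distance from $\mathcal Z_j$ to the complement of $\mathcal Z_i$ is at least $c2^{-i}$. It follows that
$$|K*(\omega1_{\mathcal Z_{j-1}^c})|\lesssim\sum_{i\ge0}2^i8^{-i}\lesssim1\quad\text{on }\mathcal Z_j.\tag{8.3}$$
By (8.1) and Nash's bound,
$$\||K|*(\varrho1_{\mathcal Z_{N-1}})\|_\infty\lesssim8^{-N}+\big(8^{-N}/(\nu t)\big)^{1/2}\lesssim t^{-1/2}.\tag{8.4}$$
The complement of the set $\mathcal Z_{N-1}$ of the other sign is at distance at least $\ell$ from $\{q<3\}$. So the other sign induces a velocity $O(t^{-1/2})$ on $\{q<3\}$, a set containing $\operatorname{supp}\nabla\phi_j$. In particular,
$$|\mathbf u|\le Ct^{-1/2}\quad\text{on }\mathcal Z_N\cap\{q<3\}.\tag{8.5}$$
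None of these constants depends on $V$.

**Step 3. There is no contact.** Note that $\partial_t\phi_j=-V\phi_j'/(2\sqrt t)$. For large $V$, (8.5) gives $(\partial_t+\mathbf u\cdot\nabla)\phi_N\le0$. Thus $J_N\le C\nu4^Ntm_N<m_N$ if $T_2$ is small.

Suppose instead that the first equality is $J_j=m_j$ with $j<N$. Then $\int\phi_j\varrho\ge m_j$. By (8.2), $\int\phi_j'\varrho\ge2^j(m_j-4m_{j+1})=2^{j-1}m_j$. Therefore
$$\int\phi_j'(\varrho-2g_j^{\rm hi})\ge\big(\tfrac12-\tfrac\pi{16}\big)2^jm_j\ge\tfrac142^jm_j.$$
Let $f=\omega1_{\mathcal Z_{j-1}}$. By Step 2, the diffusion and all of the velocity except $\pm K*f$ contribute at most $Ct^{-1/2}2^jm_j$ to $J_j'$. For the remaining part, (8.1) gives
$$\Big|\int\omega\,(K*f)\cdot\nabla\phi_j\Big|\lesssim4^jm_j^2\lesssim2^jm_j$$
and
$$\Big|\int g_j^{\rm lo}(K*f)\cdot\nabla\phi_j\Big|\le\|f\|_1\big\||K|*(g_j^{\rm lo}|\nabla\phi_j|)\big\|_\infty\lesssim2^jm_j\big(m_j+\sqrt{m_j\Lambda_j}\big)\lesssim2^jm_j.$$
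The last step uses that $m_j\Lambda_j$ is independent of $j$, which is the role of weak $L^2$. We conclude that $J_j'\le(C-V/8)t^{-1/2}2^jm_j<0$ for large $V$. This is impossible at a first contact.

**Step 4. Conclusion.** Now (8.5) holds up to $\min(T,T_2)$. For $\phi=\Phi(2-\eta)$ and large $V$, it gives $(\partial_t+\mathbf u\cdot\nabla)\phi\le0$, and hence $\int\phi\varrho\le C\nu t$. Since $\phi=1$ where $q=3$, the first assertion follows. The second follows from the first, Nash's bound and (8.1). ∎

## 9. Proof of Theorem 3.1

Let $a=\lambda/20$ and $(a_0,a_8)=(3a,4a)$. By Sections 5–7, it suffices to prove (5.1) with $L$ and $T$ depending only on $\lambda$ and $M$.

**Regularization.** Write $\mathbf u=\nabla^\perp\psi$, with $\psi(t,0,a)=0$. Let $\chi(y)$ increase from $0$ to $1$ on $[7a,8a]$, and mollify the part $\nabla^\perp(\chi\psi_0)$ of the datum. This leaves the datum unchanged for $y<6a$. It preserves the bounds in (B) up to a constant, with $K_\pm\subset\{y\ge9a\}$ at distance at least $\lambda/2$. For fixed $\epsilon$, the solution depends continuously on the datum in $C_tL^2$, and (5.1) passes to such limits. We may therefore assume that the datum has been mollified. By interior parabolic regularity, $\mathbf u\in C_tH^m(y>a)$ for every $m$.

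**The bootstrap.** Suppose that
$$\|\mathbf u(t)\|_{C^2(a\le y\le2a)}\le B\quad\text{for }t\le T\le1.\tag{9.1}$$
Let $\chi_0,\chi_1$ increase from $0$ to $1$ within $(a,2a)$, with $\chi_0=1$ near $\operatorname{supp}\chi_1$. On the whole cylinder, put $\bar{\mathbf u}=\nabla^\perp(\chi_0\psi)$. Then
$$(\partial_t+\bar{\mathbf u}\cdot\nabla-\nu\Delta)(\chi_1\omega)=v\chi_1'\omega-\nu(2\chi_1'\partial_y\omega+\chi_1''\omega).$$
Both the right side and $\operatorname{curl}\bar{\mathbf u}-\chi_1\omega$ are supported in $a\le y\le2a$ and bounded by $C_B$. Evolving $\omega_0^\pm$ with the drift $\bar{\mathbf u}$, we find
$$\operatorname{curl}\bar{\mathbf u}=\omega^++\omega^-+f,\qquad \|f\|_{L^1\cap L^\infty}\le C_B.$$
The field $\bar{\mathbf u}-K*\operatorname{curl}\bar{\mathbf u}$ is bounded and harmonic, hence constant. Evaluating it at $y=0$ bounds it by $C_B$. Proposition 8.1 applies with $\ell=a$, and gives $|\mathbf u|\le C_B$ on $3a\le y\le4a$ for $t\le\min(T,T_2)$.

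For the second condition in (5.1), let $\varphi=\chi_2H_\xi$, where $\chi_2$ increases from $0$ to $1$ on $[a_7,a_8]$. Since $\nabla H_\xi=-i\hat\xi\,\nabla^\perp H_\xi$, the integral in (5.1) is bounded by $C_Bk^2e^{-a_7k}$ plus
$$\Big|\int\mathbf u\otimes\mathbf u:\nabla\nabla^\perp\varphi\Big|=\Big|\int(\operatorname{curl}\bar{\mathbf u})\,\bar{\mathbf u}\cdot\nabla\varphi\Big|\le C_Bk^2e^{-a_7k}.$$
Here we used (8.1). Thus (5.1) holds with $L=L(B)$.

Proposition 5.2 and Cauchy's estimates now give $\|\mathbf u\|_{C^2(a\le y\le2a)}\le C_1$ for $t\le\min(T,T(B))$, where $C_1$ is independent of $B$. We may assume that $C_1$ also bounds the initial norm. Choose $B=2C_1$. By continuity, (9.1), and with it (5.1), holds on $[0,T(B)]$. ∎

## 10. Proof of Corollary 3.3

Let $\mathbf u^{\rm E}$ be the outer flow of Theorem 3.1, and let $p^*$ be the pressure of $\mathbf u^*$. We verify (7.1) for $\mathbf u^*$.

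**Step 1. An energy estimate.** With $b$ as in Section 7, consider the slab $b/2\le y\le b$. There (7.5) and the equations give, with all spatial derivatives,
$$\mathbf u-\mathbf u^{\rm E}=O(\epsilon),\qquad \nabla q,\ \partial_t(\mathbf u-\mathbf u^{\rm E})=O(\epsilon t^{-1/2}).$$
Write $\mathbf u-\mathbf u^{\rm E}=\nabla^\perp\phi$, and normalize $\phi$ and $q$ to vanish at $(0,b)$. Let $\chi$ increase from $0$ to $1$ inside the slab. Define
$$\bar{\mathbf u}=\mathbf u^{\rm E}+\nabla^\perp(\chi\phi),\qquad \bar p=p^{\rm E}+\chi q,$$
extended by $(\mathbf u,p)$ above the slab. This pair is tangent to the wall. It solves (1.1) with a force $\bar R=O(\epsilon t^{-1/2})$ supported in $y\le b$.

Let $\mathbf r=\bar{\mathbf u}-\mathbf u^*$. Since $\mathbf r$ and $\partial_y\bar{\mathbf u}$ are bounded at the wall, we have $\nu\int\Delta\bar{\mathbf u}\cdot\mathbf r\le\nu\|\nabla\mathbf u^*\|_2^2+C\nu$. Hence
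$$\tfrac d{dt}\|\mathbf r\|_2^2\lesssim\|\mathbf r\|_2^2+\epsilon^2+\epsilon t^{-1/2}\|\mathbf r\|_2.$$
As $\|\mathbf r(0)\|_2\lesssim\epsilon$, we get $\|\mathbf r\|_2\lesssim\epsilon$. Letting $\epsilon\to0$ shows that $\mathbf u^*$ inherits the analytic bound of Lemma 6.1.

**Step 2. An analytic estimate.** In this step, $\|f\|^*_\sigma=\sum_\xi\sup_{|y|<\sigma}e^{(\sigma-|y|)k}|f_\xi|$ with $\sigma\le b/4$. Let $\varpi=\operatorname{curl}\mathbf r$. Then
$$r_1=\cosh(ky)\,r_1(0)-\int_0^y\cosh k(y-z)\,\varpi\,dz,$$
and $r_2$ is $-i\hat\xi$ times the same expression with $\sinh$ in place of $\cosh$. Solve the displayed identity for $r_1(0)$, and average over real $y\in((\sigma+\sigma')/2,\sigma')$. Using $\|\mathbf r\|_2\lesssim\epsilon$, we obtain
$$\|\mathbf r\|_\sigma^*\lesssim(\sigma'-\sigma)^{-2}\epsilon+\|\varpi\|^*_{\sigma'}.$$
Moreover $\partial_t\varpi=-\mathbf u^{\rm E}\cdot\nabla\varpi-\mathbf r\cdot\nabla\omega^*$ and $\varpi(0)=0$. Lemma 4.1(ii) on $[b/8,b/4]$ gives $\|\varpi\|^*_{b/8}\lesssim\epsilon$ for a short time. Hence $\|\mathbf r\|^*_{b/16}\lesssim\epsilon$.

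**Step 3. The wall pressures.** We have $\partial_t\mathbf r+\nabla(\bar p-p^*)=-\Psi$, where
$$\Psi=\operatorname{div}(\bar{\mathbf u}\otimes\bar{\mathbf u}-\mathbf u^*\otimes\mathbf u^*)-\nu\Delta\bar{\mathbf u}-\bar R.$$
Pairing with $\nabla H_\xi$ gives $2\pi k(P-P^*)_\xi=-\int\Psi\cdot\nabla H_\xi$. Split this integral by a cutoff that varies on $[b/64,b/32]$. In the lower part, $\Psi=F^{\rm E}-\mathbf u^*\cdot\nabla\mathbf u^*$, and Step 2 applies. In the upper part, integrate by parts and use Step 1. Both parts are $O(\epsilon t^{-1/2}e^{-ck})$.

Together with Lemma 6.2, this proves (7.1) for $\mathbf u^*$ and a small $\rho$. Proposition 7.1 gives the expansion and (3.1). The $L^2$ estimate follows from (2.2) near the wall, and from Step 1 elsewhere. ∎

## 11. Proof of Theorem 3.4

Consider the smooth functions compactly supported in $Q\setminus\{x=0\}$ that are odd in $x$ and nonnegative for $x>0$. Let $\mathcal X$ be their closure in the norm $\|\omega_0\|_X+\|\mathbf u_0\|_{L^2}$. For a rational interval $J\Subset(0,1)$ and $L\in\mathbb N$, let $\mathcal X_{J,L}$ be the set of data such that
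$$|\mathbf u|\le L\quad\text{a.e. on }(0,1/L)\times\mathbb T\times J,\quad\text{for all }\epsilon<1/L.$$
This set is closed, by continuous dependence in $L^2$. By Baire's theorem, it suffices to show that it has empty interior. Suppose that it contains a ball, centered at one of the smooth functions $\bar\omega_0$.

**Step 1. A small, fast dipole.** Let $\varphi_X(s)$ be the norm of the indicator of a set of measure $s$. The decreasing rearrangement satisfies $f^*(s)\varphi_X(s)\le\|f\|_X$. Since $X\not\subset L^{2,\infty}$, it follows that $\liminf_{s\to0}\varphi_X(s)/\sqrt s=0$.

Fix a smooth $\varrho_*\ge0$ of mass one, supported in $(1,2)\times(0,1)$. Put
$$\varrho_0=\frac Vr\,\varrho_*\Big(\frac xr,\frac{y-3}r\Big),\qquad \Gamma=\int\varrho_0=Vr.$$
Its odd extension $\varrho_0^{\rm odd}$ has $X$ norm $O(V\varphi_X(r^2)/r)$, and its velocity has $L^2$ norm $O(\Gamma)$. We can thus let $r\to0$ and $V\to\infty$, with $V^2r\le1$, so that $\omega_0=\bar\omega_0+\varrho_0^{\rm odd}$ stays in the ball. Below, constants and times are independent of $r$ and $V$.

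**Step 2. The limit $\epsilon\to0$ for fixed $r$ and $V$.** Let $y_0$ be the center of $J$. For a cutoff $\chi=\chi_0(|y-y_0|+Lt)$ supported in $J$, with $\chi_0$ nonincreasing,
$$\frac d{dt}\int\chi^2\omega^2+\nu\int\chi^2|\nabla\omega|^2\lesssim\nu\int_{\operatorname{supp}\chi}\omega^2.$$
Apply this with two nested cutoffs, starting from the energy inequality. We find an interval $J'\subset J$ and $T_1>0$ such that
$$\sup_{t\le T_1}\int_{\mathbb T\times J'}\omega^2+\nu\int_0^{T_1}\!\!\int_{\mathbb T\times J'}|\nabla\omega|^2\lesssim\nu.$$
Let $\theta^\epsilon=\chi_1\omega$, where $\chi_1(y)$ increases from $0$ to $1$ in the lowest third of $J'$. Extend $\mathbf u$ by zero to the cylinder. Then $\theta^\epsilon$ solves the drift-diffusion equation with a source tending to zero in $L^2_t(L^1\cap L^2)$. So $\theta^\epsilon-\mathcal S_t\omega_0\to0$ in $L^\infty_t(L^1\cap L^2)$.

The field $\mathbf b^\epsilon=\mathbf u-K*\theta^\epsilon$ is harmonic above that third, and is uniformly bounded in $L^1$ of unit balls. It is therefore bounded, with all spatial derivatives, above the center of $J'$.

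The equation makes $\theta^\epsilon$ weakly equicontinuous in time. Along a subsequence, $\theta^\epsilon\to\theta$ in $C_tL^2_{\rm weak}$, $K*\theta^\epsilon\to K*\theta$ in $C_tL^2_{\rm loc}$, and $\mathbf b^\epsilon\rightharpoonup\mathbf b$ weakly-$*$. For the second limit, note that $\theta^\epsilon$ is odd in $x$ and that $K$ decays exponentially up to its $x$-average. The limit $\theta$ is bounded, vanishes for $y<\sup J'$, and solves
$$\partial_t\theta+(K*\theta+\mathbf b)\cdot\nabla\theta=0,\qquad \theta(0)=\omega_0.$$
The velocity is log-Lipschitz near $\operatorname{supp}\theta$ and respects the reflection in $x$, so $\theta$ is transported by its flow. Accordingly $\theta=\bar\theta+\varrho^{\rm odd}$, where $\varrho\ge0$ has mass $\Gamma$, satisfies $\varrho\lesssim V/r$, and is supported in $\{0<x<\pi,\ y>0\}$. The background velocity $\boldsymbol\beta=\mathbf b+K*\bar\theta$ is bounded by $C$.

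**Step 3. Impulse and energy.** Let $G$ be the positive Dirichlet Green function of the strip $0<x<\pi$. Put
$$I=\int x\varrho,\qquad E=\iint G(z,z')\varrho(z)\varrho(z').$$
Initially $I\le2\Gamma r$ and $E\ge c\Gamma^2$. The self-induced velocity changes neither quantity.

Choose $\ell$ so that $\bar\omega_0=0$ for $|x|<4\ell$. Suppose that $I\le4\Gamma r$ and that $\bar\theta=0$ for $|x|<3\ell$. Then $\boldsymbol\beta$ is uniformly Lipschitz for $|x|\le2\ell$. Since $\beta_1$ is odd, $|\beta_1|\lesssim|x|$ and so $|I'|\lesssim I$. The mass of $\varrho$ in $x\ge\ell$ is $O(\Gamma r)$. By (8.1), the dipole velocity on $|x|\ge2\ell$ is $O(\Gamma+\sqrt{\Gamma V})=O(1)$. Both suppositions therefore persist up to a time $T_2>0$.

By symmetrization,
$$|E'|\lesssim\iint|K(z-z')|\,|\boldsymbol\beta(z)-\boldsymbol\beta(z')|\,|\varrho^{\rm odd}(z)\varrho^{\rm odd}(z')|.$$
Pairs with $|x|,|x'|\le\ell$ contribute $O(\Gamma^2)$ by the Lipschitz bound. The others contribute $O(\Gamma rV)=O(\Gamma^2)$ by (8.1). After decreasing $T_2$, we have $E\ge c\Gamma^2/2$ on $[0,T_2]$.

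**Step 4. The speed.** Let
$$R^2=(x+x')^2+(y-y')^2,\qquad \Theta=\iint\frac{x+x'}{R^2}\,\varrho(z)\varrho(z').$$
Comparison with the half-plane gives $G\le\frac1{2\pi}\log(R/|z-z'|)$. We have $R^2-|z-z'|^2=4xx'$, and $\log(1/s)\lesssim(1-s^2)s^{-1/3}$ on $(0,1]$. Hence
$$G^3\lesssim\frac{(xx')^3}{R^5|z-z'|}\le\frac{x+x'}{R^2}\cdot\frac{x^2}{|z-z'|}.$$
Also $\int|z-z'|^{-1/2}\varrho(z')\,dz'\lesssim\Gamma r^{-1/2}$. Hölder's inequality now gives $E^3\lesssim\Theta\,(I\Gamma r^{-1/2})^2$, and thus $\Theta\gtrsim\Gamma V$.

Finally, by the oddness of $K$,
$$\frac d{dt}\int y\varrho=-\iint K_2(x+x',y-y')\varrho(z)\varrho(z')+\int\beta_2\varrho.$$
For $x,x'\le1$, the kernel equals $(x+x')/(2\pi R^2)+O(1)$. For the other pairs, both kernels are $O(1+|z-z'|^{-1})$, so these pairs contribute $O(\Gamma rV)=O(\Gamma^2)$. Therefore
$$\frac d{dt}\int y\varrho\le-(cV-C)\Gamma\quad\text{on }[0,T_2].$$
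But $\int y\varrho$ is at most $4\Gamma$ initially, and it stays positive by Step 2. For large $V$ this is a contradiction. ∎
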